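\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\wt}{wt}

\title[The Langlands branching rule by column operations]{The Langlands branching rule for type B snake modules by column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

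\begin{document}

\begin{abstract}
Guo, Li and Wang decomposed the characters of snake modules of type $B_n^{(1)}$ into characters of snake modules of the Langlands dual type $A_{2n-1}^{(2)}$. We give a short proof of their rule. Both kinds of characters are determinants, the entries of the first are partial sums of the entries of the second, and the rule results from subtracting each column from the next. The proof covers every snake module of Mukhin and Young whose highest weight is not a spin weight, a larger class than the one treated before.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Transposing the Cartan matrix exchanges the types $B_n$ and $C_n$. The weight lattice $P$ of $B_n$ has a sublattice $P'$ of index two, the non-spin weights, and there is a natural isomorphism $\Pi$ from $P'$ to the weight lattice ${}^LP$ of $C_n$. Since the two Weyl groups agree, $\Pi$ takes a character of $\mathfrak{so}_{2n+1}$ supported on $P'$ to a virtual character of $\mathfrak{sp}_{2n}$. Frenkel and Hernandez \cite{FH1} predicted that the result is a true character, and McGerty \cite{McG} proved this.

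\subsection{Frenkel--Hernandez conjectures}
The affine type dual to $B_n^{(1)}$ is the twisted type $A_{2n-1}^{(2)}$. Finite-dimensional modules over the two quantum affine algebras have characters $\chi$ in $\ZZ[P]$ and $\chi^\sigma$ in $\ZZ[{}^LP]$. Let $V$ be a simple module of type $B_n^{(1)}$ with highest weight $\lambda\in P'$. Conjecture~2.2 of \cite{FH2} asks for a \emph{Langlands dual} of $V$, that is, a simple module ${}^LV$ of type $A_{2n-1}^{(2)}$ and highest weight $\Pi(\lambda)$ such that $\Pi(\chi(V))-\chi^\sigma({}^LV)$ has non-negative coefficients. Conjecture~2.4 there asks that $\Pi(\chi(V))$ be a sum of characters of simple modules.

\subsection{Main results}
Guo, Li and Wang \cite[Theorems 1 and 2, Section 6]{GLW} proved both conjectures for the modules of what they call shortened snakes. We give a simpler proof of their result, which reads as follows in the notation of Section~\ref{sec:prelim}.

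\begin{introthm}[Guo--Li--Wang]\label{thm:GLW}
Let $(i_t,k_t)_{1\le t\le T}$ be pairs of integers with $1\le i_t\le n$, $k_t\equiv 2n+2i_t+2 \pmod 4$, and $k_t-k_{t-1}\ge 2|i_t-i_{t-1}|+4$ for $t\ge2$. Put
\[
V=L\Big(\prod_{t:\,i_t<n}Y_{i_t,q^{k_t}}\prod_{t:\,i_t=n}Y_{n,q^{k_t-1}}Y_{n,q^{k_t+1}}\Big).
\]
Then
\[
\Pi(\chi(V))=\sum_{s_1,\dots,s_T}\chi^\sigma\Big(L\Big(\prod_{t=1}^T Z_{i_t-s_t,\,q^{k_t/2-s_t}}\Big)\Big),
\]
where $Z_{0,a}=1$ and the sum is over the integers $0\le s_t\le i_t$ such that $4s_t<2i_t+k_t-2i_{t-1}-k_{t-1}$ for $t\ge 2$. The modules on the right are pairwise non-isomorphic snake modules, and the one with all $s_t=0$ is a Langlands dual of $V$.
\end{introthm}

Here the variables $Y_{n,a}$ must come in adjacent pairs. Our proof does not need this restriction.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{thm:general}
Let $V$ be any snake module of type $B_n^{(1)}$ in the sense of Mukhin and Young \cite{MY}, with highest weight in $P'$. Then $\Pi(\chi(V))$ is a sum of characters of snake modules of type $A_{2n-1}^{(2)}$, given by an interlacing condition, and one of these modules is a Langlands dual of $V$.
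\end{introthm}

Let $e_d$ be the $d$-th elementary symmetric polynomial in $x_1^{\pm1},\dots,x_n^{\pm1}$. Snake modules of both types are labelled by increasing sequences $(l_t)$ and $(r_t)$. The proof has three steps.
\begin{enumerate}
\item In type $B_n^{(1)}$ the character is $\det\big(\sum_{d\le r_t-l_s}e_d\big)$ (Proposition~\ref{prop:B}).
\item In type $A_{2n-1}^{(2)}$ the character is $\det(e_{r_t-l_s})$ (Proposition~\ref{prop:A}).
\item Subtracting consecutive columns expands the first determinant as a sum of determinants of the second kind.
\end{enumerate}

The proof in \cite{GLW} sorts type $B$ paths by a gap statistic, freezes their right halves, and replaces their left halves by means of a non-explicit bijection. That bijection comes from a separate identity for characters of type $A_{n-1}^{(1)}$, proved from the determinant formula for those modules by inclusion--exclusion, and it must then be shown to preserve the $n$-th component of the weight. Step (3) replaces all of this. Like \cite{GLW}, we start from the type $B$ path formula of \cite{MY}. Our other inputs are the Lindstr\"om--Gessel--Viennot lemma and standard facts on twisted $q$-characters, including those of the fundamental modules. No result of \cite{GLW} is used.

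The ingredients have precedents. For snakes attached to skew diagrams, step (1) is a specialization of the Jacobi--Trudi formula conjectured by Kuniba, Ohta and Suzuki \cite{KOS}, studied through non-intersecting paths by Nakai and Nakanishi \cite{NN}, and proved in \cite{MY}. Step (3) imitates the classical determinantal proof of the branching rule from $\mathfrak{gl}_N$ to $\mathfrak{gl}_{N-1}$. Step (2) amounts to Hernandez's folding conjecture \cite{H} for snake modules, which \cite{GLW} obtains by adapting the criterion \cite[Theorem~3.4]{MY}. The conjecture is now known for all simple modules \cite{FQ,NW}; see also \cite{KKKO}. We do not appeal to these results and prove step (2) directly. We exclude an unwanted monomial by restricting to $\mathfrak{sl}_2$, an idea taken from \cite[Theorem~3.4]{MY} and from the elimination arguments of \cite{H08,DM}. Only dominant monomials have to be excluded, so one short lemma on paths suffices.

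\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and lists standard facts. Section~\ref{sec:paths} proves the two determinant formulas, and Section~\ref{sec:branching} deduces the branching rule.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\ge2$, the number $q\in\CC^*$ is not a root of unity, $\NN=\{0,1,2,\dots\}$, and modules are finite-dimensional and of type $1$.

\subsection{Langlands duality}
In the standard coordinates, the fundamental weights of $C_n$ are $\check\omega_j=\varepsilon_1+\dots+\varepsilon_j$. Those of $B_n$ are $\omega_j=\varepsilon_1+\dots+\varepsilon_j$ for $j<n$ and $\omega_n=\frac12(\varepsilon_1+\dots+\varepsilon_n)$. The lattice $P'$ has basis $\omega_1,\dots,\omega_{n-1},2\omega_n$, which $\Pi$ sends to $\check\omega_1,\dots,\check\omega_n$. Thus $\Pi$ is the identity of $\bigoplus_j\ZZ\varepsilon_j$. We write characters in the variables $x_j=e^{\varepsilon_j}$ and set
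\[
x_{2n+1-j}=x_j^{-1},\qquad e_d=e_d(x_1,\dots,x_{2n}).
\]
In particular $e_d=0$ unless $0\le d\le 2n$.

\subsection{Non-twisted type}\label{subsec:B}
The simple modules $L(m)$ of type $B_n^{(1)}$ are indexed by the monomials $m$ in variables $Y_{i,a}$, where $1\le i\le n$, $a\in\CC^*$, and $Y_{i,a}$ has weight $\omega_i$.

\begin{definition}[{\cite[Section 4]{MY}}]
A \emph{snake of type $B_n$} is a finite sequence of points $(i,k)\in\{1,\dots,n\}\times\ZZ$, with $k$ odd exactly when $i=n$, in which consecutive points $(i,k),(i',k')$ satisfy
\begin{equation}\label{eq:snake}
k'-k\in 2|i'-i|+4-\delta_{i,n}-\delta_{i',n}+4\NN .
\end{equation}
Its \emph{snake module} is $L(\prod Y_{i,q^k})$, the product being over the points of the snake.
\end{definition}

Turn a snake into a list $c_1,\dots,c_K$ of odd integers as follows. Replace each point $(n,k)$ by $k$, and each point $(i,k)$ with $i<n$ by the two numbers
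\[
k+(2n-2i-1),\qquad k-(2n-2i-1),
\]
in this order. By \eqref{eq:snake},
\begin{equation}\label{eq:mod4}
c_{u+1}\equiv c_u+2\pmod 4 .
\end{equation}
The highest weight lies in $P'$ exactly when $K$ is even, say $K=2T$. In that case put
\begin{equation}\label{eq:lr}
l_t=\frac{c_{2t-1}-2n+1}{4},\qquad r_t=\frac{c_{2t}+2n-1}{4}\qquad(1\le t\le T).
\end{equation}
By \eqref{eq:mod4} these numbers lie all in $\ZZ$ or all in $\frac12+\ZZ$.

\subsection{Twisted type}\label{subsec:twisted}
We follow \cite{CP98,H}; see also \cite[Section 2]{DM}. The algebra of type $A_{2n-1}^{(2)}$ has Drinfeld generators $X^\pm_{j,d}$, $H_{j,d}$, $K_j^{\pm1}$ for $1\le j\le n$, where those with $j=n$ and $d$ odd are zero. They satisfy
\begin{equation}\label{eq:HX}
[H_{i,d},X^\pm_{j,d'}]\in\CC X^\pm_{j,d+d'} .
\end{equation}
A module $V$ is the direct sum of the joint generalized eigenspaces $V_M$ of the $K_j$ and $H_{j,d}$. The labels $M$, called $l$-weights, are Laurent monomials in variables $Z_{j,a}$, subject only to $Z_{n,a}=Z_{n,-a}$. The $q$-character of $V$ is $\chi_q^\sigma(V)=\sum_M\dim(V_M)\,M$. A monomial is \emph{dominant} if it has no negative exponent. We extend the notation by $Z_{2n-j,a}=Z_{j,-a}$ and $Z_{0,a}=Z_{2n,a}=1$, and define the \emph{simple $l$-roots}
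\[
A_{j,a}=Z_{j,aq}\,Z_{j,aq^{-1}}\,Z_{j-1,a}^{-1}\,Z_{j+1,a}^{-1}=A_{2n-j,-a}\qquad(1\le j\le 2n-1).
\]
Since $-1\notin q^\ZZ$, the variables $Z_{j,q^k}$ with $1\le j\le 2n-1$ and $k\in\ZZ$ are pairwise distinct. The substitution $Z_{j,a}\mapsto x_1\cdots x_j$ takes a monomial $M$ to the exponential of its weight $\wt M$, and takes $\chi_q^\sigma$ to $\chi^\sigma$. For $j\le n$, the weight of $A_{j,a}$ is the simple root $\alpha_j$ of $C_n$. We use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The map $\chi_q^\sigma$ is a ring homomorphism on the Grothendieck ring. The simple modules $L(m)$ are indexed by the dominant monomials. The space $L(m)_m$ is a line, it generates $L(m)$ under the $X^-_{j,d}$, and it is the common kernel of the $X^+_{j,d}$ \cite{CP98,H}.

\item\label{T2} We have $X^\pm_{j,d}V_M\subset\bigoplus_{a\in\CC^*}V_{MA_{j,a}^{\pm1}}$. This is a consequence of the Drinfeld relation \eqref{eq:HX}; see \cite[Proposition 3.8]{MY14} and, for twisted types, \cite[Proposition 2.16]{DM}.

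\item\label{T3} The subalgebra $\U_j$ spanned by products of the generators with first index $j$ is a quantum loop algebra of $\mathfrak{sl}_2$. An $l$-weight restricts to $\U_j$ as its \emph{$j$-part}, obtained by keeping only the variables $Z_{j,a}$ \cite{H}. A simple $\U_j$-module with square-free highest monomial has no other dominant $l$-weight \cite{CP91}, \cite[Section 3.1]{MY}.
\end{enumerate}

\begin{definition}
An \emph{increasing pair} $(\bl,\br)$ consists of sequences $l_1<\dots<l_T$ and $r_1<\dots<r_T$ whose entries lie all in $\ZZ$ or all in $\frac12+\ZZ$. It is a \emph{snake of type $A_{2n-1}$} if $0\le r_t-l_t\le 2n$ for every $t$. The corresponding \emph{snake module} of type $A_{2n-1}^{(2)}$ is
\[
L(\bl,\br)=L(m_1\cdots m_T),\qquad m_t=Z_{r_t-l_t,\,q^{r_t+l_t}} .
\]
\end{definition}

\section{Path description}\label{sec:paths}
We describe the characters of both types by disjoint paths in one graph, with some extra edges in type $B$.

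\subsection{Paths}
Fix an increasing pair $(\bl,\br)$. Let $\Gamma$ be the directed graph with vertices $(j,y)\in\{0,\dots,2n\}\times\ZZ$, $y\equiv j+2r_1\pmod 2$, and edges $(j-1,y)\to(j,y\pm1)$. As in \cite{MY}, the coordinate $y$ increases downwards, so the edge $(j-1,y)\to(j,y-1)$ is called \emph{rising}. Let $\Gamma^B$ be obtained from $\Gamma$ by adding the \emph{vertical} edges $(n,y)\to(n,y-2)$.

A \emph{family} in either graph is a tuple $\overline p=(p_1,\dots,p_T)$ of vertex-disjoint paths, where $p_t$ runs from $(0,2r_t)$ to $(2n,2n+2l_t)$. Both graphs are acyclic and planar, so disjoint paths from the left boundary to the right boundary keep their vertical order. The Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} therefore says that, for any edge weights in a commutative ring,
\begin{equation}\label{eq:LGV}
\sum_{\text{families }\overline p}\ \prod_{t=1}^T w(p_t)=\det\Big(\sum_{p:\,(0,2r_t)\to(2n,2n+2l_s)}w(p)\Big)_{1\le s,t\le T},
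\end{equation}
where $w(p)$ is the product of the weights of the edges of $p$.

Give the weight $x_j$ to each rising edge into column $j$, and the weight $1$ to all other edges. A path from $(0,2r)$ to $(2n,2n+2l)$ has $r-l$ edges that are rising or vertical, and it is determined by the set of columns into which it rises. Hence the right side of \eqref{eq:LGV} is
\begin{equation}\label{eq:dets}
\det(e_{r_t-l_s})\ \text{ for }\Gamma,\qquad\qquad \det\Big(\sum_{d\le r_t-l_s}e_d\Big)\ \text{ for }\Gamma^B .
\end{equation}

\subsection{Path description for type \texorpdfstring{$B_n^{(1)}$}{B}}
We recall the formula of \cite[Sections 5 and 6]{MY}. Fix $0<\epsilon<\frac12$. A \emph{half-path} with odd label $c$ is a sequence $(y_0,\dots,y_n)$ with
\[
y_0=c+2n-1,\qquad y_j=y_{j-1}-2\eta_j\quad(0<j<n),\qquad y_n=y_{n-1}-(1+\epsilon)\eta_n,
\]
for some signs $\eta_j=\pm1$. It is drawn from one side of a strip to the midline, and the side depends on $c$ modulo $4$. The path that \cite{MY} attaches to a point $(n,k)$ is a half-path with label $k$. The path attached to $(i,k)$, $i<n$, is a pair of half-paths with labels $k+(2n-2i-1)$ and $k-(2n-2i-1)$, the first ending above the second. The corners and the endpoint of a half-path contribute the weight
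\[
\sum_{j<n}\tfrac12(\eta_j-\eta_{j+1})\,\omega_j+\eta_n\omega_n=\tfrac12\sum_{j=1}^n\eta_j\varepsilon_j .
\]
By \eqref{eq:mod4} the half-paths of a snake alternate between the two sides. The sum over non-overlapping paths thus takes the following form.

\begin{theorem}[{\cite[Theorem 6.1]{MY}}]\label{thm:MY}
Let $V$ be a snake module of type $B_n^{(1)}$ with list $c_1,\dots,c_K$. Then $\chi(V)=\sum\prod_{u=1}^K\prod_{j=1}^n x_j^{\eta_j^u/2}$, where the sum is over the tuples of half-paths $y^1,\dots,y^K$, with labels $c_1,\dots,c_K$ and signs $\eta^u_j$, such that
\begin{equation}\label{eq:NOP}
y^u_j<y^{u+2}_j\quad(0\le j<n),\qquad\qquad y^u_n<y^{u+1}_n .
\end{equation}
\end{theorem}

The sum is not empty, so the case $j=0$ of \eqref{eq:NOP} shows that \eqref{eq:lr} is an increasing pair.

\begin{proposition}\label{prop:B}
Let $V$ be a snake module of type $B_n^{(1)}$ with highest weight in $P'$, and define $(\bl,\br)$ by \eqref{eq:lr}. Then
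\[
\Pi(\chi(V))=\det\Big(\sum_{d\le r_t-l_s}e_d\Big)_{1\le s,t\le T}.
\]
\end{proposition}

\begin{proof}
Stretch the last step of each half-path, so that $y_n=y_{n-1}-2\eta_n$. This moves each endpoint by less than $1$. Afterwards $y_n^u\equiv c_u-1\pmod 4$, so consecutive endpoints are at distance at least $2$ by \eqref{eq:mod4}. Hence stretching does not affect \eqref{eq:NOP}.

Now join $y^{2t}$ and $y^{2t-1}$ into a path $p_t$ in $\Gamma^B$. It visits $(j,\frac12y_j^{2t})$ for $j=0,\dots,n$, climbs along column $n$, and then visits $(2n-j,\frac12y_j^{2t-1}+1)$ for $j=n,\dots,0$. By \eqref{eq:lr} it runs from $(0,2r_t)$ to $(2n,2n+2l_t)$. It enters column $n$ at $b_t=\frac12y_n^{2t}$ and leaves it at $a_t=\frac12y_n^{2t-1}+1$. All the $a_t$ and $b_t$ have the same parity, so
\[
y_n^{2t-1}<y_n^{2t}\iff a_t\le b_t,\qquad\qquad y_n^{2t}<y_n^{2t+1}\iff b_t<a_{t+1}.
\]
The first condition says that the climb is possible. The second, together with the inequalities \eqref{eq:NOP} for $j<n$, says that $p_t$ lies strictly above $p_{t+1}$. So the tuples in Theorem~\ref{thm:MY} are in bijection with the families in $\Gamma^B$.

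For $j\le n$, the path $p_t$ rises into column $j$ exactly when $\eta_j^{2t}=1$, and into column $2n+1-j$ exactly when $\eta_j^{2t-1}=-1$. The exponent of $x_j$ in $w(p_t)$ is therefore $\frac12(\eta_j^{2t}+\eta_j^{2t-1})$. Thus the bijection preserves weights, and \eqref{eq:LGV} and \eqref{eq:dets} finish the proof.
\end{proof}

\subsection{Path description for twisted type \texorpdfstring{$A_{2n-1}^{(2)}$}{A}}
We refine the weights on $\Gamma$. Give the rising edge $(j-1,y+1)\to(j,y)$ the weight $Z_{j,q^y}Z_{j-1,q^{y+1}}^{-1}$, which specializes to $x_j$. Write $\mm(p)$ for the resulting weight of a path, and $\mm(\overline p)=\prod_t\mm(p_t)$. An interior vertex $(j,y)$ of a path is an \emph{upper corner} if the path passes through both points $(j\pm1,y+1)$, and a \emph{lower corner} if it passes through both points $(j\pm1,y-1)$. The weights along a run of rising edges telescope, so
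\begin{equation}\label{eq:corners}
\mm(\overline p)=\prod_{\text{upper corners }(j,y)}Z_{j,q^y}\ \prod_{\text{lower corners }(j,y)}Z_{j,q^y}^{-1}.
\end{equation}
For a family no variable occurs twice in \eqref{eq:corners}, because the paths are disjoint. In particular nothing cancels, and all exponents are $0$ or $\pm1$.

The $q$-characters of the fundamental modules are those of type $A_{2n-1}^{(1)}$ with $Y$ replaced by $Z$ \cite[Theorem 4.15]{H}. Explicitly,
\begin{equation}\label{eq:fund}
\chi_q^\sigma\big(L(Z_{r-l,\,q^{r+l}})\big)=\sum_{p:\,(0,2r)\to(2n,2n+2l)}\mm(p)\qquad(0\le r-l\le 2n).
\end{equation}

Let $(\bl,\br)$ be a snake of type $A_{2n-1}$. Put $m=m_1\cdots m_T$, and let $F=\sum\mm(\overline p)$ be the sum over all families in $\Gamma$. The only choice of $p_t$ without a lower corner is the \emph{highest} path $y=\max(2r_t-j,\,2l_t+j)$, whose monomial is $m_t$. The highest paths are disjoint. Hence $m$ is the only dominant monomial of $F$, and its coefficient is $1$.

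\begin{lemma}\label{lem:unique}
For a dominant monomial $m'$, there is at most one pair $(A,\overline p)$, consisting of a simple $l$-root and a family in $\Gamma$, such that $\mm(\overline p)=m'A$.
\end{lemma}

\begin{proof}
Take such a pair. The two variables with positive exponent in $A$ have positive exponent in $m'A$. By \eqref{eq:corners} we can therefore write $A=A_{j,q^k}$, where $(j,k-1)$ and $(j,k+1)$ are upper corners of $\overline p$. Since $m'$ is dominant, the only possible lower corners of $\overline p$ are $(j\pm1,k)$. The path $p_t$ with the upper corner $(j,k-1)$ passes through both of these points, so all the other paths are highest.

The path through the adjacent vertex $(j,k+1)$ is $p_{t+1}$. Hence $m_{t+1}=Z_{j,q^{k+1}}$, and this variable has exponent $0$ in $m'=\mm(\overline p)A^{-1}$. For $s>t+1$ we have $r_s+l_s>k+1$, so $m_s$ is either $1$ or a variable not occurring in $A$, and it divides $m'$. Thus $t+1$ is the largest $s$ such that $m_s$ does not divide $m'$. So $m'$ determines $t$, and with it $A$ and the monomial $\mm(p_t)=m'A/\prod_{s\ne t}m_s$. This monomial determines $p_t$, since a path is determined by its endpoints and corners.
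\end{proof}

\begin{proposition}\label{prop:A}
For an increasing pair $(\bl,\br)$, the determinant $\det(e_{r_t-l_s})$ equals $\chi^\sigma(L(\bl,\br))$ if $(\bl,\br)$ is a snake of type $A_{2n-1}$, and is zero otherwise.
\end{proposition}

\begin{proof}
By \eqref{eq:LGV} and \eqref{eq:dets}, the determinant is the weighted sum of the families in $\Gamma$. If $(\bl,\br)$ is not a snake, there are no families. Otherwise, it suffices to show that $L=L(m)$ has $q$-character $F$.

By \eqref{eq:LGV}, \eqref{eq:fund} and \ref{T1}, we can write $\chi_q^\sigma(L)-F$ as an integer combination of $q$-characters of simple modules. Suppose that it is not zero, and choose a constituent $L(m')$ of maximal highest weight. Then the coefficients of $\chi_q^\sigma(L)$ and $F$ differ at $m'$, and
\begin{equation}\label{eq:agree}
\text{they agree at every monomial of weight greater than }\wt m'.
\end{equation}
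They also agree at $m$, so $m'\ne m$. Being dominant, $m'$ does not occur in $F$. Hence there is a non-zero vector $w\in L_{m'}$.

By \ref{T1}, some vector $v=X^+_{j,d}w$ is non-zero. By \ref{T2} it lies in $\bigoplus_A L_{m'A}$, the sum over all simple $l$-roots. This space has dimension at most $1$ by \eqref{eq:agree} and Lemma~\ref{lem:unique}, so it equals $\CC v$. In particular $v$ is a joint eigenvector of the $K_i$ and $H_{i,d}$. By \eqref{eq:HX}, these operators preserve $W=\U_jv$, so $W$ contains the $l$-weight components of its vectors.

By \ref{T1} again, $w$ is a sum of $L_{m'}$-components of vectors $X^-_{i,d}u$, with each $u$ in an $l$-weight space. By \ref{T2} only $u\in\CC v$ can contribute, and comparing weights forces $i=j$. Hence $w\in W$, and so $W=\U_jv=\U_jw$.

Let $S$ be a simple quotient of the $\U_j$-module $W$. Both $v$ and $w$ generate $W$, so both have non-zero image in $S$. As $v$ survives, the highest $l$-weight of $S$ is the $j$-part of a monomial of $\chi^\sigma_q(L)$ with weight in $\wt m'+\alpha_j+\NN\alpha_j$. By \eqref{eq:agree} this monomial occurs in $F$, so its exponents are at most $1$. By \ref{T3}, $S$ has no other dominant $l$-weight. But the image of $w$ has smaller weight, and its $l$-weight is the $j$-part of $m'$, which is dominant. This contradiction proves that $\chi_q^\sigma(L)=F$.
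\end{proof}

\section{Langlands branching rule}\label{sec:branching}
It remains to compare the two determinants. The following is the precise form of Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:main}
Let $V$ be a snake module of type $B_n^{(1)}$ with highest weight $\lambda\in P'$. Define $(\bl,\br)$ by \eqref{eq:lr}, and put $r_0=-\infty$. Then
\begin{equation}\label{eq:main}
\Pi(\chi(V))=\sum_{\br'}\chi^\sigma\big(L(\bl,\br')\big),
\end{equation}
where the sum is over the snakes $(\bl,\br')$ of type $A_{2n-1}$ with $r_{t-1}<r'_t\le r_t$ for all $t$. One of the summands is a Langlands dual of $V$.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:B}, subtract column $t-1$ from column $t$ for $t=T,\dots,2$, and expand by multilinearity in the columns. With $r$ and the $r'_t$ running over $r_1+\ZZ$, this gives
\[
\Pi(\chi(V))=\det\Big(\sum_{r_{t-1}<r\le r_t}e_{r-l_s}\Big)=\sum_{\br':\ r_{t-1}<r'_t\le r_t}\det(e_{r'_t-l_s}).
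\]
Each $\br'$ is increasing, because $r'_t\le r_t<r'_{t+1}$. So Proposition~\ref{prop:A} yields \eqref{eq:main}.

Some summand has $\lambda$ among its weights. Its highest weight $\mu$ is a weight of $V$. Thus $\mu\ge\lambda$ in type $C_n$ and $\mu\le\lambda$ in type $B_n$. The positive roots of the two types span the same pointed cone, so $\mu=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GLW}]
Replacing each point $(n,k_t)$ by $(n,k_t-1),(n,k_t+1)$ gives a snake of type $B_n$ with module $V$. Its list is $c_{2t-1}=k_t+(2n-2i_t-1)$, $c_{2t}=k_t-(2n-2i_t-1)$, whether or not $i_t=n$. Hence
\[
l_t=\frac{k_t-2i_t}{4},\qquad r_t=\frac{k_t+2i_t}{4}.
\]
Put $r'_t=r_t-s_t$ in \eqref{eq:main}. Then $r'_t-l_t=i_t-s_t$ and $r'_t+l_t=k_t/2-s_t$. The conditions on $\br'$ become $0\le s_t\le i_t$ and $s_t<r_t-r_{t-1}$, which is the stated formula. A variable $Z_{r-l,q^{r+l}}$ with $1\le r-l\le n$ determines $l$ and $r$, and the $l_t$ are distinct, so different tuples $(s_t)$ give different highest monomials. The summand with all $s_t=0$ has highest weight $\sum_t\check\omega_{i_t}$, the image under $\Pi$ of the highest weight of $V$.
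\end{proof}

\begin{example}
Let $n=2$ and $V=L(Y_{2,q^3}Y_{1,q^8}Y_{2,q^{13}})$, a module not covered by Theorem~\ref{thm:GLW}. Its list is $3,9,7,13$, so $\bl=(0,1)$ and $\br=(3,4)$. Proposition~\ref{prop:B} gives $\dim V=15\cdot15-16\cdot11=49$. The branching rule reads
\[
\Pi(\chi(V))=\sum_{s=0}^{3}\chi^\sigma\big(L(Z_{s,q^s}Z_{3,q^5})\big),
\]
with summands of dimensions $4$, $15$, $20$ and $10$.
\end{example}

\begin{remark}
The entries in Proposition~\ref{prop:B} are the coefficients of the series $(1-z)^{-1}\prod_{j=1}^{2n}(1+x_jz)$. So $\Pi(\chi(V))$ is a supersymmetric skew Schur function in the even variables $x_1,\dots,x_{2n}$ and one odd variable set equal to $1$. The rule \eqref{eq:main} is then a specialization of the restriction of characters from $\mathfrak{gl}(2n|1)$ to $\mathfrak{gl}(2n)$. For Kirillov--Reshetikhin modules, descriptions of characters as folded supercharacters were given by Tsuboi \cite{Ts}.
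\end{remark}

\end{document}
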